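\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}

\title{Detecting the $\beta$-family in iterated algebraic K-theory using the image of J}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge5$ be a prime and let $q$ be a prime power generating $(\bZ/p^2)^\times$. Angelini-Knoll proved that $\K(\K(\bF_q)_p)$ detects the elements $\beta_k$ with $p\nmid k$. We give a short proof that applies to every $k\ge1$. It does not require computing $\THH_*(\K(\bF_q)_p)$, and every spectral sequence in it collapses. The J-homomorphism reduces the problem to the nonvanishing of $v_2^k/pv_1$ in a spectrum with even homotopy groups, where it follows from B\"okstedt periodicity. At any odd prime, the same argument detects every homotopy class of Adams--Novikov filtration two, and hence every divided $\beta$ element that exists.
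\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Waldhausen's formulation \cite{Wal}, the Lichtenbaum--Quillen conjecture says that the algebraic K-theory of a suitable ring is $v_1$-periodic in large degrees. The red-shift conjectures of Ausoni and Rognes \cite{AR08} extend this to ring spectra, predicting that algebraic K-theory raises chromatic height by one. Finite fields give the basic example. Fix an odd prime $p$ and a prime power $q$ generating $(\bZ/p^2)^\times$, and put
\[ j=\K(\bF_q)_p. \]
By Quillen's calculation \cite{Qui}, the positive homotopy groups of $j$ are a copy of the $p$-primary image of J, which contains the height one family $\{\alpha_k\}$.

The corresponding family at height two is due to Smith \cite{Smi}. Let $V(1)$ be the cofiber of the Adams map $v_1\colon\Sigma^{2p-2}S/p\to S/p$, and let $\delta\colon\Sigma^{-2p}V(1)\to S$ be the projection to the top cell. For $p\ge5$, iterating Smith's self map of $V(1)$ gives classes $v_2^k\in\pi_*V(1)$ with Hurewicz image $v_2^k\in MU_*V(1)=MU_*/(p,v_1)$. One defines
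\[ \beta_k=\delta(v_2^k)\in\pi_{(2p^2-2)k-2p}S,\qquad k\ge1. \]

A ring spectrum \emph{detects} an element of $\pi_*S$ if that element has nonzero image under the unit map. Angelini-Knoll \cite{AK} conjectured that algebraic K-theory takes a commutative ring spectrum detecting one Greek letter family to one detecting the next. His main theorem is the case $p\nmid k$ of the following result.

\begin{thm}\label{thm:main}
For $p\ge5$, the ring spectrum $\K(\K(\bF_q)_p)$ detects $\beta_k$ for every $k\ge1$.
\end{thm}

He also raised the problem of detecting the divided $\beta$-family of Miller, Ravenel and Wilson \cite{MRW}. These elements lie on the $2$-line of the Adams--Novikov spectral sequence, and a short addition to our proof handles all those that survive.

\begin{thm}\label{thm:divided}
For $p$ odd, the ring spectrum $\K(\K(\bF_q)_p)$ detects every $p$-primary element of $\pi_*S$ whose Adams--Novikov filtration is exactly two.
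\end{thm}

\begin{cor}\label{cor:Z}
Both theorems also hold for $\K(\K(\bF_q))$ and for $\K(\K(\bZ))$.
\end{cor}

The proof fits in one diagram. Let $L$ be localization at $p$-local complex K-theory, let $CE$ be the fiber of $E\to LE$, and put
\[ X=\THH(j)_p,\qquad Y=\THH(ku/MU)_p. \]
There is a ring map $X\to Y$ that is equivariant for the circle group $\bT$. Together with the unit maps, it gives a commutative diagram
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
S\ar[d] & CS\ar[l]\ar[r]\ar[d] & CMU\ar[d]^{b}\\
X^{h\bT} & (CX)^{h\bT}\ar[l]_{a}\ar[r] & (CY)^{h\bT}.
}}
\end{equation}
The element $\beta_k$ lifts to $CS$, and the lift maps to $v_2^k/pv_1\in\pi_*CMU$. We prove two statements.
\begin{enumerate}
\item The map $a$ is injective in positive even degrees. The reason is that $LX$ is essentially $LS$, and the J-homomorphism accounts for all the positive odd homotopy of $(LS)^{h\bT}$.
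\item The map $b$ is nonzero on $v_2^k/pv_1$. The reason is that $CY$ has even homotopy groups, which leaves no room for differentials.
\end{enumerate}
Hence $\beta_k$ is nonzero in $\pi_*X^{h\bT}$. Theorem~\ref{thm:main} follows by applying the trace map from $\K(j)$.

The proof in \cite{AK} works modulo $(p,v_1)$, which accounts for the restriction $p\nmid k$. It starts from the ring $V(1)_*\THH(j)$, computes the comodule $(BP\wedge V(1))_*\THH(j)$ with a Hochschild--May spectral sequence, and then excludes Adams--Novikov differentials case by case. Lee and Levy \cite{LL} have since simplified the calculation of $V(1)_*\THH(j)$. We need none of these steps, because we use only the $K(1)$-homology and the rational homotopy of $X$. Our argument concerns the integral homotopy groups, as the theorem does. It says nothing about the mod $(p,v_1)$ representatives that are also described in \cite{AK}.

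Several ideas below come from earlier work. Ausoni and Rognes \cite[Prop.~4.8]{AR02} showed by a homology calculation that the circle action detects $v_2$. Passing to $\THH$ relative to $MU$, in order to get even homotopy groups and detect all powers of $v_2$, is the method of Hahn and Wilson \cite{HW}. Lemma~\ref{lem:YZ} and Proposition~\ref{prop:w} are weak forms, for $ku$, of their Polynomial THH and Detection theorems; we prove them directly. Viewing $\beta_k$ as $v_2^k/pv_1$ is the chromatic method of \cite{MRW}, which also underlies the work of Laures \cite{Lau} and Behrens \cite{Beh} on modular forms. Lemma~\ref{lem:J} is an elementary special case of the classical splitting of the image of J off $Q_0S^0$; see \cite{May}. Our contribution is statement (1), and the observation that it reduces the theorem to (2). Devalapurkar, Hahn, Lee and Yuan have recent reports on neighboring topics \cite{DHLY}. We have not compared their results with ours, and we do not use them.

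\subsection{Conventions}
The prime $p$ is odd, and $p\ge5$ whenever the elements $\beta_k$ appear. We work in the $\infty$-category of spectra, and commutative means $E_\infty$. All spectra other than algebraic K-theory spectra and their $\THH$ are implicitly $p$-local, and $E_p$ denotes $p$-completion. A spectrum is \emph{even} if its odd homotopy groups vanish. We write $H=H\bF_p$, $H_*$ for mod $p$ homology, and $\cA_*=H_*H$. The symbol $\doteq$ means equality up to a unit. The spectra $S$, $V(1)$ and $MU$ carry the trivial $\bT$-action, and $\TC^-(R)=\THH(R)^{h\bT}$.

The Todd orientation $MU\to ku$ is a map of commutative ring spectra \cite{Joa}. It is surjective onto $ku_*=\bZ_{(p)}[u]$, and its kernel is generated by a regular sequence of polynomial generators. It sends $v_1$ to a unit multiple of $u^{p-1}$. After subtracting a multiple of $v_1^{p+1}$ from $v_2\in MU_*$, we may and do assume that $v_2$ maps to zero in $ku_*$.

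\section{The toolkit}

\subsection{Localization at complex K-theory}
We use three classical facts.
\begin{enumerate}
\item[(K1)] The functor $L$ is smashing, and $LV(1)=0$. Rational spectra and $v_1^{-1}MU$-modules are $L$-local. If $K(1)_*Q=0$, then $LQ$ is the rationalization of $Q$. See \cite[\S4]{Bou} and \cite[\S\S2, 8]{Rav}.
\item[(K2)] For $n>0$, the composite $\pi_nU\xrightarrow{J}\pi_nS\to\pi_nLS$ is surjective, where $U$ is the infinite unitary group. In particular $\pi_nLS=0$ for even $n>0$. See \cite{Ada}, \cite[\S4]{Bou} and \cite[\S8]{Rav}.
\item[(K3)] The groups $\K_n(\bF_q)$ are finite for $n>0$, and $j\simeq\tau_{\ge0}L_{K(1)}S$ as commutative ring spectra. See \cite{Qui}, \cite[Ch.~VIII]{May} and \cite[\S4]{Bou}.
\end{enumerate}
By (K3), the unit $S\to j$ is a $K(1)$-equivalence. Also, taking connective covers in $L_{K(1)}S\to KU_p$ gives a map of commutative ring spectra $j\to ku_p$.

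By (K1), the map $V(1)\wedge CE\to V(1)\wedge E$ is an equivalence for every $E$. Hence $\delta\wedge E$ has a natural lift
\[ \tilde\delta\colon\ \Sigma^{-2p}V(1)\wedge E\simeq\Sigma^{-2p}V(1)\wedge CE\xrightarrow{\ \delta\ }CE. \]

\begin{lem}\label{lem:C}
Let $E$ be an even $MU$-module such that $(p,v_1)$ is a regular sequence on $E_*$. Then
\[ V(1)_*E=E_*/(p,v_1),\qquad \pi_*CE=\Sigma^{-2}E_*/(p^\infty,v_1^\infty), \]
so both $V(1)\wedge E$ and $CE$ are even. On homotopy groups, $\tilde\delta$ is injective, and its image consists of the elements killed by both $p$ and $v_1$.
\end{lem}

\begin{proof}
The first formula holds because $V(1)\wedge MU\simeq MU/(p,v_1)$ as $MU$-modules. For the second, consider the cofiber sequences
\[ E\to E[p^{-1}]\to E/p^\infty,\qquad E/p^\infty\to (E/p^\infty)[v_1^{-1}]\to E/(p^\infty,v_1^\infty). \]
The two middle terms are $L$-local. The spectrum $E/(p^\infty,v_1^\infty)$ is built by colimits and extensions from suspensions of $V(1)\wedge E$, so it is $L$-acyclic. Thus $CE\simeq\Sigma^{-2}E/(p^\infty,v_1^\infty)$, and regularity gives its homotopy groups.

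Multiplication by $p$ is surjective on $\pi_*CE$. Its kernel is a shift of $E_*/(p,v_1^\infty)$, on which $v_1$ is surjective. The long exact sequences for $S/p$ and $V(1)$ therefore identify $\pi_*(\Sigma^{-1}S/p\wedge CE)$ with the kernel of $p$, and $\pi_*(\Sigma^{-2p}V(1)\wedge CE)$ with the kernel of $v_1$ inside it.
\end{proof}

We write $v_2^k/pv_1$ for the class $\tilde\delta(v_2^k)\in\pi_*CMU$.

\subsection{Homotopy fixed points of even spectra}\label{sec:hfp}
For a spectrum $E$ with $\bT$-action, $E^{h\bT}$ is the limit of the tower
\[ T_iE=F(S(\bC^{i+1})_+,E)^{\bT},\qquad i\ge0, \]
whose layers are $\Sigma^{-2i}E$. The associated spectral sequence begins with $E_*[t]$, where $|t|=-2$, and it is multiplicative when $\bT$ acts through ring maps. The first stage is a cofiber sequence
\begin{equation}\label{eq:T1}
\Sigma^{-2}E\xrightarrow{\ t\ }T_1E\longrightarrow E\xrightarrow{\ \sigma\ }\Sigma^{-1}E,
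\end{equation}
where $\sigma$ is, up to sign, the operator given by the circle action \cite[Lem.~1.4.2]{Hes}.

If $E$ is even, the spectral sequence collapses and $\pi_*E^{h\bT}=\lim_i\pi_*T_iE$. Induction on $i$ then gives the following.

\begin{lem}\label{lem:even}
If an equivariant map $E\to E'$ of even spectra is injective on homotopy groups, then so is $E^{h\bT}\to (E')^{h\bT}$.\qed
\end{lem}

\subsection{Topological Hochschild homology relative to $MU$}
The one substantial result about $\THH$ that we quote is B\"okstedt's theorem \cite{Bok}, in the form given in \cite[\S5]{AnR}. For a commutative $H$-algebra $R$, let $\rho\colon H_*R\to\pi_*R$ be induced by the action of $H$. This is a natural ring map, left inverse to the Hurewicz map. The operator $\sigma$ is a derivation of $H_*\THH(H)$, and
\begin{equation}\label{eq:Bok}
\pi_*\THH(H)=\bF_p[\mu],\qquad |\mu|=2,\qquad \rho(\sigma\bar\tau_i)\doteq\mu^{p^i},
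\end{equation}
where $\bar\tau_i\in\cA_{2p^i-1}$ are the usual exterior generators.

Recall that $X=\THH(j)_p$ and $Y=\THH(ku/MU)_p$, and put $Z=\THH(H/MU)$. The maps $j\to ku_p$ and $ku\to H$ induce equivariant maps of commutative ring spectra
\[ X\longrightarrow\THH(ku_p)_p\simeq\THH(ku)_p\longrightarrow Y\longrightarrow Z. \]
The unit $MU\to Y$ is also equivariant. Nonequivariantly, it factors through $ku$.

\begin{lem}\label{lem:YZ}
The $\bZ_p[u]$-module $Y_*$ is free on generators of even degree, and the map $\pi_*\THH(H)\to Z_*$ is injective.
\end{lem}

\begin{proof}
We use the K\"unneth spectral sequence \cite[IV.4.1]{EKMM} for a map $A\to B$ of connective commutative ring spectra, in two standard situations.

(i) Suppose that $A$ is even and that $B_*$ is the quotient of $A_*$ by a regular sequence. Then $\Tor^{A_*}(B_*,B_*)$ is an exterior algebra over $B_*$ on classes in $\Tor_1$ of odd total degree. These classes cannot support differentials, so the multiplicative spectral sequence collapses. Odd classes square to zero because $p$ is odd. Hence $\pi_*(B\wedge_AB)$ is exterior over $B_*$ on odd classes.

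(ii) Suppose that $B$ is even, that $A_*$ is exterior over $B_*$ on odd classes, and that $A_*\to B_*$ is the augmentation. Let $M$ be an even $A$-module. The odd classes act trivially on $M_*$, so $\Tor^{A_*}(M_*,B_*)=M_*\otimes\Gamma$, where $\Gamma$ is a divided power algebra on classes of even total degree. The spectral sequence collapses, so $M_*\otimes\Gamma$ is the associated graded of $\pi_*(M\wedge_AB)$. In particular $M_*$ injects into $\pi_*(M\wedge_AB)$.

Apply (i) to $MU\to ku$, and then apply (ii) to
\[ \THH(ku/MU)=ku\wedge_{ku\wedge_{MU}ku}ku. \]
Its homotopy is free over $ku_*$ on even generators, with finitely many in each degree. Completing at $p$ gives the first claim.

Next apply (i) to $MU\wedge MU\to MU$. This shows that $\pi_*\THH(MU)$ is exterior over $MU_*$ on odd classes. Since $\THH(H)$ is even, (ii) applies to
\[ Z=\THH(H)\wedge_{\THH(MU)}MU \]
and gives the second claim.
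\end{proof}

In particular, $Y$ satisfies the hypotheses of Lemma~\ref{lem:C}.

\section{Detecting $\beta$ elements in the iterated K-theory of finite fields}

\subsection{Lifting through the image of J}
We first treat the map $a$ in \eqref{eq:main}.

\begin{lem}\label{lem:J}
For odd $n>0$, the map $\pi_nS^{h\bT}\to\pi_n(LS)^{h\bT}$ is surjective.
\end{lem}

\begin{proof}
The action is trivial, so an element of the target is represented by a pointed map
\[ f\colon S^n\wedge\bC P^\infty_+\longrightarrow\Omega_0^\infty LS. \]
It suffices to lift $f$ along the composite $U\xrightarrow{J}\Omega_0^\infty S\to\Omega_0^\infty LS$. Let $F$ be the homotopy fiber of this composite. By (K2), $\pi_iF$ injects into $\pi_iU$, so $\pi_iF=0$ for all even $i\ge0$. The obstruction to extending a lift over an $r$-cell lies in $\pi_{r-1}F$. Every cell of $S^n\wedge\bC P^\infty_+$ other than the base point has odd dimension, so all the obstructions vanish.
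\end{proof}

\begin{prop}\label{prop:inj}
For even $m>0$, the map $a\colon\pi_m(CX)^{h\bT}\to\pi_mX^{h\bT}$ is injective.
\end{prop}

\begin{proof}
Let $Q$ be the cofiber of the unit $S\to X$. The map $S\to j$ is a $K(1)$-equivalence, and such maps are preserved by smash products, colimits and $p$-completion. So $K(1)_*Q=0$, and $LQ$ is the rationalization of $Q$.

The spectrum $\K(\bF_q)$ is connective, of finite type, and rationally equivalent to the sphere. The same is therefore true of $\THH(\K(\bF_q))$, whose $p$-completion is $X$. Hence $\pi_iX$ is finite for $i>0$. It follows that $LQ$ has no homotopy above degree $1$, and so neither does $(LQ)^{h\bT}$.

Now consider the square
\[
\xymatrix{
\pi_{m+1}S^{h\bT}\ar[r]\ar[d] & \pi_{m+1}(LS)^{h\bT}\ar[d]\\
\pi_{m+1}X^{h\bT}\ar[r] & \pi_{m+1}(LX)^{h\bT}.
}
\]
The right map is surjective because $\pi_{m+1}(LQ)^{h\bT}=0$, and the top map is surjective by Lemma~\ref{lem:J}. So the bottom map is surjective. The long exact sequence of $(CX)^{h\bT}\to X^{h\bT}\to(LX)^{h\bT}$ completes the proof.
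\end{proof}

\subsection{Detecting the powers of $v_2$}
We turn to the map $b$. Put $d=|v_2|=2p^2-2$.

\begin{prop}\label{prop:w}
There is a class $w\in Y_{d+2}$, not nilpotent modulo $(p,u)$, such that the image of $v_2\in MU_d$ in $\pi_dT_1Y$ is $tw$.
\end{prop}

\begin{proof}
We construct $w$ and then identify its image in $Z_*$.

Let $N=MU\cup_{v_2}e^{d+1}$. Since $v_2$ vanishes in $ku_*$, the orientation extends to a map $N\to ku$. Let $g$ be the composite $N\to ku\to Y$. The middle square of the following diagram commutes, so it extends to a map of cofiber sequences, with \eqref{eq:T1} as the bottom row:
\[
\xymatrix{
S^d\ar[r]^{v_2}\ar@{-->}[d]_{w} & MU\ar[r]\ar[d] & N\ar[r]\ar[d]^{g} & S^{d+1}\ar@{-->}[d]^{\Sigma w}\\
\Sigma^{-2}Y\ar[r]^{t} & T_1Y\ar[r] & Y\ar[r]^{\sigma} & \Sigma^{-1}Y.
}
\]
The left square says that $v_2$ maps to $tw$. The mod $p$ Hurewicz image of $v_2$ is zero, so the top cell of $N$ gives a class $e\in H_{d+1}N$. The right square says that the Hurewicz image of $w$ is $\pm\sigma g_*(e)$.

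Let $\gamma$ be the composite $N\to ku\to H$, and put $\tau=\gamma_*(e)\in\cA_{d+1}$. The class $v_2$ is detected by the Milnor primitive $Q_2$, meaning that $\langle Q_2\gamma,e\rangle\ne0$. Indeed, the top row above maps to the cofiber sequence
\[ \Sigma^dk(2)\xrightarrow{v_2}k(2)\to H\to\Sigma^{d+1}k(2) \]
of connective Morava K-theory, whose first $k$-invariant is $Q_2$. Thus $\tau$ pairs nontrivially with a primitive, so it is indecomposable. For degree reasons, $\tau\doteq\bar\tau_2$ modulo decomposables.

By naturality, the Hurewicz image of $w$ and the class $\pm\sigma\tau\in H_*\THH(H)$ have the same image in $H_*Z$. Applying $\rho$, we see that $w$ and $\pm\rho(\sigma\tau)$ have the same image in $Z_*$. Now $\sigma$ is a derivation and $\rho$ kills the positive degree part of $\cA_*$, so $\rho\sigma$ kills the decomposables of $\cA_*$. By \eqref{eq:Bok},
\[ \rho(\sigma\tau)\doteq\rho(\sigma\bar\tau_2)\doteq\mu^{p^2}. \]
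By Lemma~\ref{lem:YZ}, the image of $w$ in $Z_*$ is therefore not nilpotent. This proves the claim, since the ring map $Y_*\to Z_*$ kills $p$ and $u$.
\end{proof}

\begin{cor}\label{cor:b}
For every $k\ge0$, the map $b\colon\pi_*CMU\to\pi_*(CY)^{h\bT}$ is nonzero on $v_2^k/pv_1$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:w} and multiplicativity, the image of $v_2^k$ in $\pi_*Y^{h\bT}$ is represented by $t^kw^k$ in the homotopy fixed point spectral sequence. The spectral sequence for $V(1)\wedge Y$ collapses at $\bigl(Y_*/(p,u^{p-1})\bigr)[t]$, where $t^kw^k$ is nonzero. So $v_2^k$ has nonzero image in $\pi_*(V(1)\wedge Y)^{h\bT}$. By Lemmas~\ref{lem:C} and~\ref{lem:even}, the map
\[ \tilde\delta^{h\bT}\colon(\Sigma^{-2p}V(1)\wedge Y)^{h\bT}\longrightarrow(CY)^{h\bT} \]
is injective on homotopy groups. By naturality of $\tilde\delta$, it sends the image of $v_2^k$ to $b(v_2^k/pv_1)$.
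\end{proof}

\subsection{The $\beta$-family in $\TC^-$}

\begin{thm}\label{thm:TC}
For $p\ge5$ and $k\ge1$, the ring spectrum $\TC^-(j)$ detects $\beta_k$.
\end{thm}

\begin{proof}
We chase diagram \eqref{eq:main} in degree $(2p^2-2)k-2p$, which is positive and even. The class $\tilde\delta(v_2^k)\in\pi_*CS$ maps to $\beta_k$ in $\pi_*S$ and to $v_2^k/pv_1$ in $\pi_*CMU$. By Corollary~\ref{cor:b}, its image in $\pi_*(CY)^{h\bT}$ is nonzero, so its image in $\pi_*(CX)^{h\bT}$ is nonzero. By Proposition~\ref{prop:inj}, the image of $\beta_k$ in $\pi_*X^{h\bT}$ is nonzero. Finally, the unit of $X^{h\bT}$ factors through $\TC^-(j)$.
\end{proof}

\subsection{The divided $\beta$-family in $\TC^-$}
This subsection is not needed for Theorem~\ref{thm:main}. It uses the theorem of Morava and Landweber \cite{Lan} that the $MU_*MU$-comodule primitives in $MU_*/(p,v_1)$ form the ring $\bF_p[v_2]$.

\begin{thm}\label{thm:TCdiv}
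Let $p$ be odd, and let $x\in\pi_mS$ have Adams--Novikov filtration exactly two. Then $\TC^-(j)$ detects $x$.
\end{thm}

\begin{proof}
The degree $m$ is positive and even. By (K2), $x$ lifts to a class $\tilde x\in\pi_mCS$. Let $\theta\in MU_mCS=\pi_mCMU$ be its Hurewicz image, which is a comodule primitive. The diagram chase of Theorem~\ref{thm:TC} applies once we know that $b(\theta)\ne0$.

We first show that $\theta\ne0$. Since $CS$ is rationally trivial, the map $CS\to S$ factors as
\[ CS\longrightarrow\Sigma^{-1}S/p^\infty\longrightarrow S. \]
The $MU$-homologies of these three spectra lie in even, odd and even degrees, respectively. Both maps are therefore zero in $MU$-homology, so each raises Adams--Novikov filtration. If $\theta$ were zero, then $\tilde x$ would have positive filtration, and $x$ would have filtration at least three.

By Lemma~\ref{lem:C}, every element of $\pi_*CMU$ is killed by a power of $p$ and by a power of $v_1$. Multiplying $\theta$ by a suitable power of $p$ gives a nonzero primitive killed by $p$. Since $v_1$ is invariant modulo $p$, multiplying further by a suitable power of $v_1$ gives a nonzero primitive $\theta'$ killed by both $p$ and $v_1$. By Lemma~\ref{lem:C}, $\theta'$ lies in the image of the injective comodule map $\tilde\delta$. Its preimage is a nonzero primitive in $MU_*/(p,v_1)$, so $\theta'\doteq v_2^k/pv_1$ for some $k\ge0$. Corollary~\ref{cor:b} gives $b(\theta')\ne0$. Since $b$ is $MU_*$-linear, $b(\theta)\ne0$.
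\end{proof}

\subsection{From $\TC^-$ to algebraic K-theory}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:divided}]
The trace $\K(j)\to\TC(j)\to\TC^-(j)$ is a map of ring spectra \cite{BGT}. So $\K(j)$ detects every element that $\TC^-(j)$ detects. Apply Theorems~\ref{thm:TC} and~\ref{thm:TCdiv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Z}]
A suitable $q$ exists for each odd $p$, by Dirichlet's theorem. The homomorphism $\bZ\to\bF_q$ and $p$-completion induce ring maps
\[ \K(\K(\bZ))\longrightarrow\K(\K(\bF_q))\longrightarrow\K(j). \]
An element detected by the last of these ring spectra is detected by the other two.
\end{proof}

\begin{thebibliography}{EKMM}

\bibitem[Ada]{Ada} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[AK]{AK} G.~Angelini-Knoll, \emph{Detecting $\beta$ elements in iterated algebraic K-theory}, Trans. Amer. Math. Soc. \textbf{376} (2023), 2657--2692; arXiv:1810.10088.

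\bibitem[AnR]{AnR} V.~Angeltveit and J.~Rognes, \emph{Hopf algebra structure on topological Hochschild homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1223--1290.

\bibitem[AR02]{AR02} C.~Ausoni and J.~Rognes, \emph{Algebraic K-theory of topological K-theory}, Acta Math. \textbf{188} (2002), 1--39.

\bibitem[AR08]{AR08} C.~Ausoni and J.~Rognes, \emph{The chromatic red-shift in algebraic K-theory}, Monogr. Enseign. Math. \textbf{40} (2008), 13--15.

\bibitem[Beh]{Beh} M.~Behrens, \emph{Congruences between modular forms given by the divided $\beta$ family in homotopy theory}, Geom. Topol. \textbf{13} (2009), 319--357.

\bibitem[BGT]{BGT} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014), 191--232.

\bibitem[B\"ok]{Bok} M.~B\"okstedt, \emph{The topological Hochschild homology of $\bZ$ and $\bZ/p$}, preprint, Universit\"at Bielefeld.

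\bibitem[Bou]{Bou} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem[DHLY]{DHLY} S.~K. Devalapurkar, J.~Hahn, D.~J. Lee and A.~Yuan, \emph{Descendability of $L_{T(2)}K(L_{K(1)}\mathbb{S})$} and \emph{The motivic spectral sequence for $TC(BP)$ and the image of the sphere}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[EKMM]{EKMM} A.~D. Elmendorf, I.~Kriz, M.~A. Mandell and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[HW]{HW} J.~Hahn and D.~Wilson, \emph{Redshift and multiplication for truncated Brown--Peterson spectra}, Ann. of Math. (2) \textbf{196} (2022), 1277--1351.

\bibitem[Hes]{Hes} L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's K-theory}, Acta Math. \textbf{177} (1996), 1--53.

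\bibitem[Joa]{Joa} M.~Joachim, \emph{Higher coherences for equivariant K-theory}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. 315, Cambridge Univ. Press, 2004, 87--114.

\bibitem[Lan]{Lan} P.~S. Landweber, \emph{Annihilator ideals and primitive elements in complex bordism}, Illinois J. Math. \textbf{17} (1973), 273--284.

\bibitem[Lau]{Lau} G.~Laures, \emph{The topological $q$-expansion principle}, Topology \textbf{38} (1999), 387--425.

\bibitem[LL]{LL} D.~J. Lee and I.~Levy, \emph{Topological Hochschild homology of the image of j}, arXiv:2307.04248.

\bibitem[May]{May} J.~P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F.~Quinn, N.~Ray and J.~Tornehave, Lecture Notes in Math. 577, Springer, 1977.

\bibitem[MRW]{MRW} H.~R. Miller, D.~C. Ravenel and W.~S. Wilson, \emph{Periodic phenomena in the Adams--Novikov spectral sequence}, Ann. of Math. (2) \textbf{106} (1977), 469--516.

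\bibitem[Qui]{Qui} D.~Quillen, \emph{On the cohomology and K-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[Rav]{Rav} D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Smi]{Smi} L.~Smith, \emph{On realizing complex bordism modules}, Amer. J. Math. \textbf{92} (1970), 793--856.

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic K-theory of spaces, localization, and the chromatic filtration of stable homotopy}, in: Algebraic topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984, 173--195.

\end{thebibliography}

\end{document}
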